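\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\tilde}
\newcommand{\Lt}{\Lambda^{\tau}_{-,m}(n)}
\newcommand{\Lts}{\Lambda^{\tau,\sigma}_{-,m}(n)}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generators for transformations of flat Lagrangian immersions]
{A short proof of the generator theorem for transformations of flat Lagrangian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

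\begin{abstract}
Terng and Wang proved that the group of rational loops with the
$\mathrm U(n)/\mathrm O(n)$-reality condition is generated by loops with one or
two simple poles, and used this to construct its action on flat Lagrangian
immersions in $\C^n$ and on Egoroff nets. We give a short self-contained proof of
their generator theorem. It is one induction on the orders of the poles, and it
uses no determinants, no count of zeros and no permutability theorem. The
resulting factorization is as short as possible. The inductive step also gives
the dressing action, together with a formula for the new Egoroff potential that
holds for every loop in the group.
\end{abstract}

\maketitle

\section{Introduction}

Many classical transformations of submanifolds and nets are dressing actions of
rational loops on the frames of a Lax pair. A set of generators for the loop
group then reduces all these transformations to a few explicit ones. We first
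recall the group that occurs for flat Lagrangian immersions and Egoroff nets.

Let $\Lts$ be the group of $n\times n$ matrices $g(\la)$ of rational functions
with
\[
g(\bar\la)^*g(\la)=\I,\qquad g(-\la)^tg(\la)=\I,\qquad g(\infty)=\I,
\]
and let $\Lt$ be the larger group obtained by omitting the second condition. For
$z\in\C\setminus\R$ and a Hermitian projection $\pi$ of $\C^n$ (possibly $0$ or
$\I$), put $\pi^\perp=\I-\pi$ and
\begin{equation}\label{g}
g_{z,\pi}(\la)=\pi+\frac{\la-\bar z}{\la-z}\,\pi^\perp
=\I+\frac{z-\bar z}{\la-z}\,\pi^\perp .
\end{equation}
If also $z\notin\rmi\R$, put
\begin{equation}\label{f}
f_{z,\pi}=g_{-\bar z,\rho}\,g_{z,\pi},\qquad
\im\rho=g_{z,\pi}(-\bar z)(\im\bar\pi),
\end{equation}
where $\rho$ is a Hermitian projection and $\im$ denotes the image.

Uhlenbeck \cite{Uh} showed that the $g_{z,\pi}$ generate $\Lt$. Terng and Wang
\cite[Theorem 3.6]{TW} showed that $\Lts$ is generated by the $f_{z,\pi}$ and the
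$g_{\rmi s,\pi}$ with $s$ and $\pi$ real. They identified the action of the latter
with the Ribaucour transformations of Dajczer--Tojeiro \cite{DT} and
Liu--Ma\~nas \cite{LM}. Their proof is an induction on a degree defined by zeros
of determinants. It has three cases, in one of which the degree is first raised
and then lowered by a scalar factor, and it relies on the permutability theorem
of Terng--Uhlenbeck \cite{TU}. Donaldson, Fox and Goertsches \cite{DFG} treated
other groups. In their conformal symplectic case, a pole is removed by induction
on its order and rank, and a second induction removes the zeros of the
determinant. Such results are also versions of the Blaschke--Potapov
factorization \cite{Po,AG,AJL}, which counts factors by the McMillan degree. For
its real forms see \cite{Be,SF}.

Our starting point is borrowed from the theory of \emph{polynomial} unitary loops.
There the top and bottom coefficients are orthogonal, so dividing by one
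projection factor lowers the degree. This is the step in Uhlenbeck's uniton
factorization \cite[Theorem 14.6]{Uh}; see also \cite[Proposition 3.4]{FSW} and
\cite[\S3]{BJ}. For loops with a single pole, Dai and Terng \cite[\S4]{DaT}
identified the last factor by the kernel of the leading coefficient, starting
from Uhlenbeck's generator theorem. What we add is that this step is local at a
pair $z,\bar z$, so it works for any configuration of poles in both half planes,
and that its canonical choice of projection produces exactly the generators of
Terng and Wang. We obtain the following.

\smallskip
(1) We prove the generator theorem in full (Theorem \ref{main}) from one short
lemma and Liouville's theorem.

\smallskip
(2) We determine the least number of generators needed to write a given loop
(Corollary \ref{length}).

\smallskip
(3) We deduce the action on flat Lagrangian immersions and Egoroff nets for all
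loops at once, including translations (Theorem \ref{dress}). The transformations
of \cite{TW} for the two kinds of generators are special cases.

\medskip
Section 2 fixes the geometric notation. Section 3 contains the whole proof of the
generator theorem and uses only the definitions above. Section 4 constructs the
dressing action, and Section 5 specializes it. We do not revisit the spherical
reduction or the Cauchy problems studied in \cite{TW}.

\section{Flat Lagrangian immersions and their extended frames}

This section follows \cite[\S2]{TW}. Let $\Omega\subset\R^n$ be a simply connected
domain containing $0$, and $\delta=\diag(\ud u_1,\dots,\ud u_n)$. Let
$h:\Omega\to\R^n$ be smooth, and let $\beta$ be a smooth map from $\Omega$ to the
real symmetric matrices with zero diagonal. An \emph{extended frame} for
$(\beta,h)$ is a solution
$F=\left(\begin{smallmatrix}E&X\\0&1\end{smallmatrix}\right)$, for all
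$\la\in\C$, of
\begin{equation}\label{lax}
F^{-1}\ud F=\theta_\la=
\begin{pmatrix}\rmi\la\delta+[\delta,\beta]&\delta h\\0&0\end{pmatrix},
\qquad F(0,\la)=\I .
\end{equation}
It exists exactly when $[\delta,\beta]$ is flat and $(h_i)_{u_j}=\beta_{ij}h_j$ for
$i\ne j$. In that case $h^t\delta h=\sum h_j^2\,\ud u_j$ is closed, so it equals
$\ud\phi$ for a \emph{potential} $\phi$. The frame is entire in $\la$, and
uniqueness of solutions gives
\[
E(u,\bar\la)^*E(u,\la)=\I,\qquad \overline{F(u,-\bar\la)}=F(u,\la).
\]

For real $\la$ the matrix $E$ is unitary, and $X_{u_j}=h_jEe_j$. So on the set
where no $h_j$ vanishes, $X(\cdot,\la)$ is a Lagrangian immersion with the flat
Egoroff metric $\sum h_j^2\,\ud u_j^2$ and second fundamental form
$\la\sum\ud u_j^2\otimes\rmi X_{u_j}$. Its normal bundle is non-degenerate for
$\la\ne0$, and $X(\cdot,0)$ is an Egoroff net in $\R^n$. Locally and up to a rigid
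motion, every flat Lagrangian immersion with non-degenerate normal bundle arises
in this way \cite{DT,TW}.

\section{Generators of the rational loop group}

Let $\cm$ be the group of meromorphic $n\times n$ matrix functions $G$ on $\C$
with finitely many poles and $G(\bar\la)^*G(\la)=\I$. It contains $\Lt$. Set
\[
G^\sharp(\la)=\overline{G(-\bar\la)} .
\]
This is an automorphism of $\cm$, and for $G\in\cm$ the condition
$G(-\la)^tG(\la)=\I$ says that $G^\sharp=G$. From \eqref{g} we have
$g_{z,\pi}\in\Lt$ and $g_{z,\pi}^\sharp=g_{-\bar z,\bar\pi}$. In particular
$g_{\rmi s,\pi}\in\Lts$ when $s\neq0$ and $\pi$ are real.

The \emph{order} $\nu_z(G)$ is the least $k\ge0$ for which $(\la-z)^kG$ is
holomorphic at $z$. We write $L_z(G)$ for the value of this product at $z$. Then
\begin{equation}\label{sym}
\nu_{-\bar z}(G^\sharp)=\nu_z(G),\qquad
\ker L_{-\bar z}(G^\sharp)=\overline{\ker L_z(G)} .
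\end{equation}

\begin{lem}\label{step}
Let $z$ be a pole of $G\in\cm$, and $\pi$ the Hermitian projection onto
$\ker L_z(G)$. Then $z\notin\R$, and:
\begin{enumerate}
\item Replacing $G$ by $Gg_{z,\pi}^{-1}$ lowers the order at $z$ and raises no
order.
\item If $z\notin\rmi\R$ and $-\bar z$ is a pole with
$\ker L_{-\bar z}(G)=\im\bar\pi$, then replacing $G$ by $Gf_{z,\pi}^{-1}$ lowers
the orders at $z$ and $-\bar z$ and raises no order.
\end{enumerate}
\end{lem}

\begin{proof}
On $\R$ the function $G$ is unitary, hence bounded, so $z\notin\R$. Multiply
$G(\la)G(\bar\la)^*=\I$ by $(\la-\bar z)^{\nu_{\bar z}(G)+\nu_z(G)}$ and let
$\la\to\bar z$. The exponent is positive, so $L_{\bar z}(G)L_z(G)^*=0$. The image
of $L_z(G)^*$ is $\im\pi^\perp$. Thus
\[
L_z(G)\,\pi=0,\qquad L_{\bar z}(G)\,\pi^\perp=0 .
\]
Now consider
\[
H=Gg_{z,\pi}^{-1}=G\pi+\frac{\la-z}{\la-\bar z}\,G\pi^\perp .
\]
By the first identity, both terms have order less than $\nu_z(G)$ at $z$. By the
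second, both have order at most $\nu_{\bar z}(G)$ at $\bar z$. At any other point
$y$ the loop $g_{z,\pi}$ is holomorphic and invertible, so $\nu_y(H)=\nu_y(G)$ and
$\ker L_y(H)=g_{z,\pi}(y)\ker L_y(G)$. This proves (1).

In case (2), take $y=-\bar z$. Then $y$ is a pole of $H$ and
$\ker L_y(H)=\im\rho$ by \eqref{f}. Apply (1) to $H$ at $y$.
\end{proof}

\begin{pro}\label{twist}
The loop $f=f_{z,\pi}$ lies in $\Lts$.
\end{pro}

\begin{proof}
If $\pi=\I$ then $f=\I$. Otherwise $f$ has just two poles, $z$ and $-\bar z$. They
are simple, with residues
\[
(z-\bar z)\,g_{-\bar z,\rho}(z)\,\pi^\perp\quad\text{and}\quad
(z-\bar z)\,\rho^\perp g_{z,\pi}(-\bar z),
\]
whose kernels are $\im\pi$ and $\im\bar\pi$. By \eqref{sym}, $f^\sharp$ has the
same poles, orders and kernels. So $f^\sharp f^{-1}$ has no poles, by Lemma
\ref{step}(2). It equals $\I$ at $\infty$, hence $f^\sharp=f$.
\end{proof}

\begin{thm}[Terng--Wang]\label{main}
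The group $\Lts$ is generated by the loops $g_{\rmi s,\pi}$ with
$s\in\R\setminus\{0\}$ and $\bar\pi=\pi$, together with the loops $f_{z,\pi}$ with
$z\in\C\setminus(\R\cup\rmi\R)$. Here $\pi$ denotes a Hermitian projection of
$\C^n$.
\end{thm}

\begin{proof}
We show that each $g\in\Lts$ is a product of these loops, by induction on
$\sum_z\nu_z(g)$. If $g$ has no pole, then $g=\I$. Otherwise let $z$ be a pole and
$\pi$ the Hermitian projection onto $\ker L_z(g)$. Since $g^\sharp=g$, \eqref{sym}
shows that $-\bar z$ is a pole with $\ker L_{-\bar z}(g)=\im\bar\pi$. If
$z\in\rmi\R$, this says that $\bar\pi=\pi$, and we put $p=g_{z,\pi}$. If not, put
$p=f_{z,\pi}$. Then $gp^{-1}\in\Lts$, and its sum of orders is smaller by Lemma
\ref{step}.
\end{proof}

\begin{cor}\label{length}
The least number of these generators whose product is $g$ equals
$\ell(g)=\sum_{\operatorname{Re}z\ge0}\nu_z(g)$. The proof above attains it,
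whichever pole is chosen at each step.
\end{cor}

\begin{proof}
Each step lowers $\ell$, because one of $z,-\bar z$ has non-negative real part.
Conversely, $\ell(gg')\le\ell(g)+\ell(g')$, and $\ell\le1$ on the generators.
\end{proof}

\begin{rem}
The same induction, using only Lemma \ref{step}(1), proves Uhlenbeck's theorem
that the $g_{z,\pi}$ generate $\Lt$.
\end{rem}

\section{The dressing action on flat Lagrangian immersions}

Fix an extended frame $F$ for $(\beta,h)$, with blocks $E,X$ and potential $\phi$.
We usually suppress the variable $u$. Lemma \ref{step} was stated for $\cm$ so
that it also gives the following factorization, which is due to Terng and
Uhlenbeck \cite{TU}.

\begin{pro}\label{birk}
For $g\in\Lts$ and every $u\in\Omega$, there is a unique factorization
$gE=\ti E\ti g$ with $\ti E\in\cm$ entire and $\ti g\in\Lt$. Both factors are
smooth in $u$ and fixed by $\sharp$.
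\end{pro}

\begin{proof}
An entire element of $\cm$ has an entire inverse. For $\pi\ne\I$, the only pole of
$g_{z,\pi}E$ is a simple one at $z$, and the kernel of its residue is
$E(z)^{-1}(\im\pi)$. Let $\ti\pi$ be the Hermitian projection onto this subspace.
By Lemma \ref{step}(1),
\begin{equation}\label{one}
g_{z,\pi}\,E\,g_{z,\ti\pi}^{-1}\quad\text{is an entire element of }\cm .
\end{equation}
The projection $\ti\pi$ is smooth in $u$, and so is \eqref{one}, by Cauchy's
formula. By Theorem \ref{main}, $g$ is a product of loops $g_{z,\pi}$, so repeating
this step gives existence.

For two factorizations, $\ti g_2\ti g_1^{-1}=\ti E_2^{-1}\ti E_1$ is entire and
equals $\I$ at $\infty$. This gives uniqueness. Since $(gE)^\sharp=gE$, uniqueness
shows that $\sharp$ fixes both factors.
\end{proof}

Let $\Gamma$ be the group of loops
$k=\left(\begin{smallmatrix}g&v\\0&1\end{smallmatrix}\right)$, where $g\in\Lts$
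and $v$ is a rational $\C^n$-valued function with $v^\sharp=v$ and $v(\infty)=0$.
Given $k$, take $\ti E,\ti g$ from Proposition \ref{birk} and put
\[
Z=\ti E^{-1}(gX+v).
\]
Let $\xi$ be the sum of the principal parts of $Z$ at its finitely many poles.
Define $m$ and $c$ by the expansions at $\infty$
\[
\ti g=\I+m\la^{-1}+O(\la^{-2}),\qquad \xi=c\la^{-1}+O(\la^{-2}).
\]
Write $m_*$ for the off-diagonal part of $m$. For vector functions $a,b$, set
\[
\langle a,b\rangle=\frac1{2\pi\rmi}\oint a(-\la)^t\,b(\la)\,\ud\la,
\]
integrating over a circle about $0$ that encloses all poles.

\begin{thm}\label{dress}
Put $\ti X=\ti E(Z-\xi)$. Then
$\ti F=\left(\begin{smallmatrix}\ti E&\ti X\\0&1\end{smallmatrix}\right)$ is the
extended frame for
\[
\ti\beta=\beta-\rmi m_*,\qquad \ti h=h-\rmi c,
\]
and $k*F=\ti F$ is an action of $\Gamma$ on extended frames. Thus, on the set where
no $\ti h_j$ vanishes, $\ti X$ is a family of flat Lagrangian immersions as in
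Section 2, and $\ti X(\cdot,0)$ is an Egoroff net. If $v=0$, then $\ti h(0)=h(0)$
and the new potential is
\[
\ti\phi=\phi+\rmi\langle\xi,Z\rangle .
\]
\end{thm}

\begin{proof}
By construction $\ti F$ is entire and
\[
kF=\ti F\ti k,\qquad
\ti k=\begin{pmatrix}\ti g&\xi\\0&1\end{pmatrix}.
\]
We have $\ti k\in\Gamma$, because $Z^\sharp=Z$ implies $\xi^\sharp=\xi$. The poles
of $Z$ lie among those of $g$ and $v$, so $\xi$ is smooth in $u$ by Cauchy's
formula. The factorization is unique by Liouville's theorem. This gives
$\ti F(0,\la)=\I$ and the rule $(k'k)*F=k'*(k*F)$.

We now use the usual dressing argument \cite{TU}. The entire form
$\ti F^{-1}\ud\ti F$ equals $\ti k\theta_\la\ti k^{-1}-\ud\ti k\,\ti k^{-1}$, whose
expansion at $\infty$ is
\[
\theta_\la+\rmi\begin{pmatrix}[m,\delta]&-\delta c\\0&0\end{pmatrix}+O(\la^{-1}).
\]
By Liouville's theorem the error term vanishes. This is \eqref{lax} for
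$(\ti\beta,\ti h)$. Since $\ti k^\sharp=\ti k$, both $m$ and $c$ are purely
imaginary. Since $\ti g(-\la)^t\ti g(\la)=\I$, the matrix $m$ is symmetric. So
$\ti h$ is real, and $\ti\beta$ is real and symmetric.

Suppose $v=0$. Then $Z=\ti gE^{-1}X$ vanishes at $u=0$, so $\ti h(0)=h(0)$. Put
$\nabla a=\ti E^{-1}\ud(\ti Ea)$. Because $\ti E(-\la)^t\ti E(\la)=\I$, we have
$\ud\langle a,b\rangle=\langle\nabla a,b\rangle+\langle a,\nabla b\rangle$. Also
\[
\nabla Z=\ti g\,\delta h,\qquad \nabla\xi=\ti g\,\delta h-\delta\ti h .
\]
The function $\ti g(-\la)^tZ(\la)=E^{-1}X$ is entire, so
$\langle\ti g\,\delta h,Z\rangle=0$. Therefore
\[
\ud\langle\xi,Z\rangle
=-\langle\delta\ti h,Z\rangle+\langle\xi,\ti g\,\delta h\rangle
=-(\ti h+h)^t\delta c .
\]
Substituting $c=\rmi(\ti h-h)$ gives
$\rmi\,\ud\langle\xi,Z\rangle=\ti h^t\delta\ti h-h^t\delta h$, as required.
\end{proof}

\section{Ribaucour transformations and permutability}

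We finish by recovering the formulas of \cite[\S\S5--6]{TW}.

\medskip\noindent{\bf Loops with one pole}\smallskip

Put $b_z=(\la-\bar z)/(\la-z)$. In \cite{TW}, $g_{z,\pi}$ acts through
$\diag(g_{z,\pi},b_z)$. Scalar loops dress trivially, so we may use
$k=\diag(g,1)$ instead, with $g=b_z^{-1}g_{z,\pi}=g_{\bar z,\pi^\perp}$. The
factorization $kF=\ti F\ti k$ for this $k$ does not involve $\sharp$. By
\eqref{one}, it has
\[
\ti g=\I+\frac{\bar z-z}{\la-\bar z}\,\ti\pi,\qquad
\xi=\frac{\bar z-z}{\la-\bar z}\,\ti\pi\eta,\qquad
\text{where }\eta=E(\bar z)^{-1}X(\bar z).
\]
Hence $m=(\bar z-z)\ti\pi$, $c=(\bar z-z)\ti\pi\eta$, and
\begin{equation}\label{X}
\ti X=g_{\bar z,\pi^\perp}\Bigl(X-\frac{\bar z-z}{\la-z}\,E\ti\pi\eta\Bigr).
\end{equation}
For $z=\rmi s$ and $\pi$ real, Theorem \ref{dress} applies and gives the Ribaucour
transformation
\[
\ti\beta=\beta-2s\,\ti\pi_*,\qquad \ti h=h-2s\,\ti\pi\eta,\qquad
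\ti\phi=\phi-2s\,\eta^t\ti\pi\eta .
\]
For the last formula, note that the integrand of $\langle\xi,Z\rangle$ is
$\frac{2\rmi s}{\la+\rmi s}\,\eta^t\ti\pi E^{-1}X$.

\medskip\noindent{\bf Loops with two poles}\smallskip

For $f_{z,\pi}$ the corresponding loop is
$g=(b_zb_{-\bar z})^{-1}f_{z,\pi}=g_{-z,\rho^\perp}\,g_{\bar z,\pi^\perp}$, which
lies in $\Lts$ by Proposition \ref{twist}. Apply \eqref{one} and \eqref{X} first
with $(z,\pi)$, obtaining $E_1,X_1$, and then with $(-\bar z,\rho)$. The
coefficients $m$ and $c$ of the two steps add. So Theorem \ref{dress} gives the
complex Ribaucour transformation
\[
\ti\beta=\beta+\rmi(z-\bar z)(\ti\pi+\ti\rho)_*,\qquad
\ti h=h+\rmi(z-\bar z)\bigl(\ti\pi\eta+\ti\rho\,E_1(-z)^{-1}X_1(-z)\bigr),
\]
where $\ti\rho$ is the Hermitian projection onto $E_1(-\bar z)^{-1}(\im\rho)$.

\medskip\noindent{\bf Translations}\smallskip

Take $g=\I$ and $v=\rmi a/(\la-\rmi s)$, with $a\in\R^n$ and $s$ real. Then
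$\xi=E(\rmi s)^{-1}v$, so
\[
\ti X=X+v-E\,E(\rmi s)^{-1}v,\qquad \ti h=h+E(\rmi s)^{-1}a .
\]

\medskip\noindent{\bf Permutability}\smallskip

The permutability formula of \cite{TU} also follows from Lemma \ref{step}. Let
$z_1\ne z_2,\bar z_2$ and $\pi_1,\pi_2\ne\I$. For $\{i,j\}=\{1,2\}$, let $\rho_i$
be the Hermitian projection onto $g_{z_j,\pi_j}(z_i)(\im\pi_i)$. The loop
$g_{z_2,\rho_2}g_{z_1,\pi_1}$ has simple poles at $z_1$ and $z_2$, and its residues
have kernels $\im\pi_1$ and $\im\pi_2$. Removing first $z_2$ and then $z_1$ by
Lemma \ref{step}(1) gives
\[
g_{z_2,\rho_2}\,g_{z_1,\pi_1}=g_{z_1,\rho_1}\,g_{z_2,\pi_2}.
\]
If the $z_i$ are imaginary and the $\pi_i$ real, then the $\rho_i$ are real. Since
$*$ is an action, this identity is then the permutability of the Ribaucour
transformations.

\end{document}
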